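\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\be}{\mathbf{e}}

\title[Dilogarithm identities]
{Dilogarithm identities for Y-systems\\ by elementary means:\\ simply laced case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakanishi proved the functional dilogarithm identities of Gliozzi and Tateo
for all pairs of simply laced Dynkin diagrams, using cluster algebras and
Keller's periodicity theorem. We give a short proof which uses neither, and
which establishes the periodicity along the way. The only fact quoted about
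Dynkin diagrams is the spectrum of their adjacency matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dilogarithm identities}

The \emph{Rogers dilogarithm}
\begin{align}\label{eq:L}
L(x)=-\frac12\int_0^x\left\{\frac{\log(1-t)}{t}+\frac{\log t}{1-t}\right\}dt
\qquad(0\le x\le1)
\end{align}
is continuous and satisfies $L(0)=0$ and $L(x)+L(1-x)=L(1)=\pi^2/6$.

Let $X_r$ be a simply laced Dynkin diagram of finite type, with vertex set
$I$, rank $r$, Coxeter number $h$, and Lie algebra $\mathfrak g$. We write
$\sim$ for adjacency. Given a level $\ell\ge2$, take positive numbers
$Y^{(a)}_m$ ($a\in I$, $0<m<\ell$) with
\begin{align}\label{eq:const}
(Y^{(a)}_m)^2=\frac{\prod_{b\sim a}(1+Y^{(b)}_m)}
{(1+1/Y^{(a)}_{m-1})(1+1/Y^{(a)}_{m+1})},
\end{align}
where factors with lower index $0$ or $\ell$ are omitted. Kirillov \cite{Ki}
and Bazhanov--Reshetikhin \cite{BR} predicted that
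\begin{align}\label{eq:DI0}
\frac6{\pi^2}\sum_{a\in I}\sum_{m=1}^{\ell-1}
L\biggl(\frac{Y^{(a)}_m}{1+Y^{(a)}_m}\biggr)
=\frac{\ell\dim\mathfrak g}{h+\ell}-r .
\end{align}
This number is the central charge of a parafermion conformal field theory.

\subsection{Functional dilogarithm identities}

Take a second such diagram $X'_{r'}$, with data $I'$, $r'$, $h'$. The
\emph{Y-system} of the pair \cite{Zam,RTV} is the recursion
\begin{align}\label{eq:Y}
Y_{ii'}(u-1)Y_{ii'}(u+1)=
\frac{\prod_{j\sim i}(1+Y_{ji'}(u))}{\prod_{j'\sim i'}(1+Y_{ij'}(u)^{-1})}
\qquad(i\in I,\ i'\in I',\ u\in\mathbb Z).
\end{align}
Its positive solutions were conjectured in \cite{RTV} to be periodic,
\begin{align}\label{eq:per}
Y_{ii'}(u+2(h+h'))=Y_{ii'}(u),
\end{align}
and by Gliozzi--Tateo \cite{GT} to satisfy
\begin{align}
\label{eq:DI1}
\frac6{\pi^2}\sum_{(i,i')\in I\times I'}\sum_{u=0}^{2(h+h')-1}
L\left(\frac{Y_{ii'}(u)}{1+Y_{ii'}(u)}\right)&=2hrr',\\
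\label{eq:DI2}
\frac6{\pi^2}\sum_{(i,i')\in I\times I'}\sum_{u=0}^{2(h+h')-1}
L\left(\frac{1}{1+Y_{ii'}(u)}\right)&=2h'rr'.
\end{align}
Keller \cite{Kel} proved \eqref{eq:per}, and Nakanishi \cite{N1} proved
\eqref{eq:DI1} and \eqref{eq:DI2}.

\subsection{Main result}

The following works are the closest to this one.

\begin{itemize}
\item[(i)] Frenkel--Szenes \cite{FS} and Chapoton \cite{C} treated the pairs
$(A_r,A_1)$ and $(X_r,A_1)$, respectively. From them comes the plan of showing
that the sum is constant and then computing it in a limit.
Caracciolo--Gliozzi--Tateo \cite{CGT} related the constancy to the symmetry of
the adjacency matrices.

\item[(ii)] Nakanishi \cite{N1} carried out this plan for all pairs. His proof
uses the $F$-polynomials and the separation formula of Fomin--Zelevinsky
\cite{FZ4}, a description of the tropical Y-system by roots, and Keller's
theorem, which was obtained by categorification.

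\item[(iii)] Inoue--Iyama--Keller--Kuniba--Nakanishi \cite{IIKKN} shortened the
proof of \eqref{eq:per} by a general theorem: a period of the tropical
coefficients is a period of seeds. That theorem rests on categorification or,
alternatively \cite{CHL}, on sign-coherence and Laurent positivity
\cite{GHKK}. It also underlies the recent paper \cite{Chin}.

\item[(iv)] Nakanishi \cite{N2} attached a dilogarithm identity to every period
of seeds. His monograph \cite{N3} gives several proofs of this, and obtains
\eqref{eq:DI1} from it by tropicalization and general theorems on cluster
algebras.

\item[(v)] Galashin--Pylyavskyy \cite{GP} used the Laurent phenomenon
\cite{FZ1} to pass from tropical periodicity, for all initial values, to
periodicity of T-systems. For pairs of Dynkin diagrams in general they rely on
Keller's theorem.
\end{itemize}

We give a direct proof of the theorems of Keller and Nakanishi together.

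\begin{theorem}\label{thm:main}
For any pair $(X_r,X'_{r'})$ of simply laced Dynkin diagrams of finite type,
every positive real solution of \eqref{eq:Y} satisfies \eqref{eq:per},
\eqref{eq:DI1}, and \eqref{eq:DI2}.
\end{theorem}

A solution of \eqref{eq:const} is a solution of \eqref{eq:Y} for
$X'_{r'}=A_{\ell-1}$ which does not depend on $u$. Since $h'=\ell$,
$r'=\ell-1$, and $\dim\mathfrak g=r(h+1)$, dividing \eqref{eq:DI1} by
$2(h+\ell)$ gives the following.

\begin{corollary}
Every positive solution of \eqref{eq:const} satisfies \eqref{eq:DI0}.
\end{corollary}

The simplification comes from deforming the initial values along a single
line, in the direction of the Perron--Frobenius vector. On this line the
tropical Y-system is a scalar recursion solved by two arcs of sine curves, so
no roots are needed. We examine \emph{both} ends of the line. The periodicity
then reduces to the fact that a finite sum of real exponentials which grows at
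neither end is constant. This replaces the deep theorems in (ii) and (iii),
and may be seen as a one-variable form of the idea in (v). The constancy
becomes a two-line computation with a symmetric operator.

Section~\ref{sec:linear} rewrites the Y-system in terms of this operator.
Section~\ref{sec:trop} studies the two ends of the line.
Section~\ref{sec:proof} derives Theorem~\ref{thm:main}.

\section{Reformulation by a linear operator}\label{sec:linear}

\subsection{Adjacency matrices}\label{subsec:adj}

We quote one classical fact \cite[Section 1.4]{GHJ}. \emph{Each eigenvalue of
the adjacency matrix of $X_r$ equals $2\cos(m\pi/h)$ for an integer $m$ with
$0<m<h$, and $2\cos(\pi/h)$ has an eigenvector with positive entries.}

Put $\bI=I\times I'$; from now on $j,k,l$ denote elements of $\bI$. Let $M_+$
and $M_-$ be the adjacency matrices of $X_r$ and $X'_{r'}$, acting on the first
and the second factor of $\mathbb R^{\bI}=\mathbb R^I\otimes\mathbb R^{I'}$.
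They are commuting symmetric matrices with entries $0$ or $1$, and they have no
nonzero position in common. The tensor product $w$ of the two positive
eigenvectors satisfies
\[
M_\pm w=\lambda_\pm w,\qquad
\lambda_+=2\cos(\pi/h),\quad\lambda_-=2\cos(\pi/h').
\]
Functions are applied to vectors componentwise. For $y(u)=\log Y(u)$, the
Y-system reads
\begin{align}\label{eq:y}
y(u+1)+y(u-1)=M_+\log(1+e^{y(u)})-M_-\log(1+e^{-y(u)}).
\end{align}
A real solution is determined by $y(0)$ and $y(1)$, which are arbitrary.

\subsection{The operator $H$}

Choose a sign $\ve(u)=\pm$ for each $u\in\mathbb Z$. For sequences
$v:\mathbb Z\to\mathbb R^{\bI}$, set
\[
(Hv)(u)=v(u+1)+v(u-1)-M_{\ve(u)}v(u),\qquad K=M_+-M_- .
\]
The operators $H$ and $K$ commute. Because
$\log(1+e^y)-\log(1+e^{-y})=y$, equation \eqref{eq:y} is equivalent to
\[
Hy=K\rho,\qquad\text{where}\quad \rho(u)=\log(1+e^{-\ve(u)y(u)}).
\]
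Given a solution $y$, define a sequence $f$ by
\begin{align}\label{eq:f}
Hf=\rho,\qquad f(0)=f(1)=0,
\end{align}
and put $c=y-Kf$. Then
\begin{align}\label{eq:sep}
y=c+Kf,\qquad Hc=0,\qquad c(0)=y(0),\quad c(1)=y(1).
\end{align}
This is a logarithmic version of the separation formula of \cite{FZ4}, with
$F(u)=e^{f(u)}$ in the role of the $F$-polynomials.

\subsection{Laurent property}

The next lemma is an instance of the Laurent phenomenon. We prove it directly.
The argument adapts the coprimality method of \cite{FZ1}, in the form of
singularity confinement (cf.\ \cite{Ho}).

\begin{lemma}\label{lem:laurent}
For every choice of signs and every $u\ge0$, the components of $F(u)$ are
Laurent polynomials in the components of $Y(0)$ and $Y(1)$.
\end{lemma}

\begin{proof}
Treat the $Y_j(0),Y_j(1)$ as indeterminates, and let $R$ be their Laurent
polynomial ring over $\mathbb Q$. By \eqref{eq:Y} and \eqref{eq:f}, all
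$Y_j(u)$ and $F_j(u)$ are subtraction-free rational functions. Let $P$ be a
prime element of $R$, and let $\nu$ denote the order of vanishing along $P$.
Since $R$ is factorial, it suffices to show $\nu F(u)\ge0$. The two recursions
give
\begin{align}\label{eq:nu}
\begin{split}
\nu Y(u+1)+\nu Y(u-1)&=M_+\,\nu(1+Y(u))-M_-\,\nu(1+Y(u)^{-1}),\\
(H\,\nu F)(u)&=\nu(1+Y(u)^{-\ve(u)}),
\end{split}
\end{align}
and $\nu Y$, $\nu F$ vanish at $u=0,1$.

\smallskip
\emph{Step 1. There is $s\in\{1,3\}$ such that $\nu Y$ and $\nu F$ vanish at
$s$ and $s+1$, and $\nu F(u)\ge0$ for $0\le u\le s$.}

If $P$ divides no $1+Y_k(1)$, then $s=1$ works by \eqref{eq:nu}. Otherwise we
may take $P=1+Y_k(1)$. Let $\be$ be the $k$-th unit vector. We claim that the
orders are as follows, so that $s=3$ works.
\[
\begin{array}{c|cccc}
u&\nu Y(u)&\nu(1+Y(u))&\nu(1+Y(u)^{-1})&\nu F(u)\\ \hline
1&0&\be&\be&0\\
2&K\be&-M_-\be&-M_+\be&\be\\
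3&0&\be&\be&0\\
4&0&&&0
\end{array}
\]
Row 1 is clear. In the other rows, $\nu Y$ and $\nu F$ follow from the
preceding rows by \eqref{eq:nu} and $M_+M_-=M_-M_+$. Only the middle entries of
rows 2 and 3 remain.

Write $Y_l(2)=P^{K_{lk}}Z_l$. By \eqref{eq:Y}, $Z_l$ is $Y_l(0)^{-1}$ times a
function of $Y(1)$ of order zero. Hence the residues modulo $P$ of the $Z_l$
($l\in\bI$) and the $Y_j(1)$ ($j\ne k$) are algebraically independent. In
particular $Z_l\not\equiv-1$, so
$\nu(1+Y_l(2)^{\pm1})=\min(0,\pm K_{lk})=-(M_\mp)_{lk}$. This is row 2.

By \eqref{eq:Y}, $Y_j(1)Y_j(3)$ is a rational function of $P$ and the $Z_l$.
It has order zero, so its residue depends on the $Z_l$ alone. For $j\neq k$ the
independence gives $Y_j(3)\not\equiv-1$, that is, $\nu(1+Y_j(3))=0$. For $j=k$,
\begin{align*}
Y_k(1)(1+Y_k(3))
&=P-1+\prod_l\frac{(1+PZ_l)^{(M_+)_{kl}}}{(1+P/Z_l)^{(M_-)_{kl}}}\\
&\equiv P\Bigl(1+\sum_l\bigl((M_+)_{kl}Z_l-(M_-)_{kl}Z_l^{-1}\bigr)\Bigr)
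\pmod{P^2},
\end{align*}
which has order exactly one, again by the independence. As $\nu Y(3)=0$, this
gives both middle entries of row 3.

\smallskip
\emph{Step 2.} We prove the lemma by induction on $u$, for all choices of signs
at once. By Step 1 we may assume $u>s$. Let $\widetilde F$ obey the same
recursion as $F$, but with $\widetilde F(s)=\widetilde F(s+1)=1$. Then
$\widetilde F(u)$ is the function $F(u-s)$ for the shifted signs, evaluated at
$Y(s),Y(s+1)$. By induction it is a Laurent polynomial in these elements of
order zero, so $\nu\widetilde F(u)\ge0$. Finally, $\nu F$ and
$\nu\widetilde F$ satisfy the same recursion \eqref{eq:nu} and both vanish at
$s,s+1$. Hence $\nu F(u)=\nu\widetilde F(u)\ge0$.
\end{proof}

\section{Tropical Y-system along a line}\label{sec:trop}

Put $p=h+h'$. From now on the signs are $p$-periodic, with
\[
\ve(u)=+\quad(1\le u\le h),\qquad \ve(u)=-\quad(h<u\le p).
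\]
This pattern is the one found in \cite[Proposition 3.2]{N1}, up to a shift of
$u$.

\begin{lemma}\label{lem:kernel}
Every solution of $Hc=0$ has period $2p$.
\end{lemma}

\begin{proof}
Diagonalize $M_+$ and $M_-$ simultaneously. We may then assume that $c$ is
scalar, $M_+=2\cos(m\pi/h)$, and $M_-=2\cos(m'\pi/h')$, with $0<m<h$ and
$0<m'<h'$. For $0\le u\le h+1$, $c(u)$ is a linear combination of
$\cos(m\pi u/h)$ and $\sin(m\pi u/h)$. So the first $h$ steps multiply the pair
$(c(0),c(1))$ by $(-1)^m$. Likewise the next $h'$ steps multiply it by
$(-1)^{m'}$. Thus $c(u+p)=(-1)^{m+m'}c(u)$.
\end{proof}

Define
\begin{align*}
\eta(u)&=\frac{\sin((2u-1)\pi/2h)}{\sin(\pi/2h)}&&(0\le u\le h+1),\\
\eta(h+u)&=-\frac{\sin((2u-1)\pi/2h')}{\sin(\pi/2h')}&&(0\le u\le h'+1).
\end{align*}
Both formulas give $(\eta(h),\eta(h+1))=(1,-1)$, and
$(\eta(p),\eta(p+1))=(-1,1)=(\eta(0),\eta(1))$. So $\eta$ extends to a
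$p$-periodic sequence. It is nowhere zero, has sign $\ve(u)$, and satisfies
\begin{align}\label{eq:eta}
\eta(u+1)+\eta(u-1)=\lambda_{\ve(u)}\eta(u)
=\lambda_+[\eta(u)]_+-\lambda_-[-\eta(u)]_+,
\end{align}
where $[x]_+=\max(x,0)$. The first equality says that $H(\eta w)=0$. The second
says that $\eta w$ solves the tropical form of \eqref{eq:y}. (Scalar
piecewise-linear recursions of this kind are studied in \cite{LR}.)

Fix a real solution $y$ of \eqref{eq:y}. For $z\in\mathbb R$, let $y^z$ be the
solution with
\[
y^z(0)=y(0)-zw,\qquad y^z(1)=y(1)+zw,
\]
and let $\rho^z,f^z,F^z,c^z$ be the associated sequences. Then
$c^z=c+z\eta w$, since both sides lie in the kernel of $H$ and agree at
$u=0,1$.

\begin{proposition}\label{prop:ends}
Let $u\ge0$.

(i) As $z\to+\infty$, we have $f^z(u)\to0$, and every component of
$\ve(u)y^z(u)$ tends to $+\infty$.

(ii) As $z\to-\infty$, we have $f^z(u)/|z|\to\tau(u)w$, where $\tau$ is a
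$p$-periodic scalar sequence with $\tau(0)=\tau(1)=0$.
\end{proposition}

\begin{example}
Take the pair $(A_2,A_1)$, so that $h=3$, $h'=2$, and $w=(1,1)$. The Y-system
consists of two copies of $Y(u+1)Y(u-1)=1+Y(u)$. In one copy, let $Y(0)=a$ and
$Y(1)=b$. Then
\[
F(2)=\frac{1+b}{b},\quad F(3)=\frac{1+a+b}{b},\quad F(4)=1+a,\quad F(5)=F(6)=1.
\]
The deformation replaces $(a,b)$ by $(ae^{-z},be^z)$. All these functions tend
to $1$ as $z\to+\infty$. At the other end their growth rates are
$\tau(2),\dots,\tau(6)=1,2,1,0,0$.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop:ends}]
(i) Suppose that $f^z(u)\to0$. By \eqref{eq:sep},
$y^z(u)=c(u)+z\eta(u)w+o(1)$, so $\ve(u)y^z(u)\to+\infty$ and $\rho^z(u)\to0$.
If also $f^z(u-1)\to0$, then \eqref{eq:f} gives $f^z(u+1)\to0$. The claim
follows by induction from $f^z(0)=f^z(1)=0$.

(ii) We first note that
\begin{align}\label{eq:minus}
y^z(u)/|z|\to\eta(u+h)w\qquad(z\to-\infty).
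\end{align}
This holds for $u=0,1$ because $(\eta(h),\eta(h+1))=(1,-1)$. It propagates by
\eqref{eq:y} and \eqref{eq:eta}, since $0\le\log(1+e^x)-[x]_+\le\log2$ and $w$
is positive.

Next, \eqref{eq:f} and $Kf=y-c$ give
\[
f(u+1)+f(u-1)-M_+f(u)=\log(1+e^{-y(u)})+
\begin{cases}0&\text{if }\ve(u)=+,\\ c(u)&\text{if }\ve(u)=-.\end{cases}
\]
Apply this to $y^z$, divide by $|z|$, and put $g=[-\eta]_+$. The first term on
the right tends to $g(u+h)w$ by \eqref{eq:minus}. The second tends to $g(u)w$,
as $c^z=c+z\eta w$. By induction $f^z(u)/|z|\to\tau(u)w$, where $\tau$ is
determined by
\[
\tau(u+1)+\tau(u-1)-\lambda_+\tau(u)=g(u)+g(u+h),\qquad\tau(0)=\tau(1)=0.
\]
The solution is
\[
\tau(u)=\sum_{n=1}^{h-1}\sigma_n\,g(u+n),\qquad
\sigma_n=\frac{\sin(n\pi/h)}{\sin(\pi/h)}.
\]
Indeed, the recursion holds because
$\sigma_{n-1}+\sigma_{n+1}=\lambda_+\sigma_n$, $\sigma_0=\sigma_h=0$, and
$\sigma_1=\sigma_{h-1}=1$. The initial conditions hold because $g$ vanishes on
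$1,\dots,h$. Since $g$ has period $p$, so does $\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Periodicity}

\begin{proposition}\label{prop:per}
For every real solution $y$ of \eqref{eq:y}, the sequences $y$ and $f$ have
period $2p$.
\end{proposition}

\begin{proof}
Let $u\ge0$ be congruent to $0$ or $1$ modulo $p$, and let $j\in\bI$. By
Lemma~\ref{lem:laurent},
\[
F^z_j(u)=\gamma_1e^{\mu_1z}+\dots+\gamma_ne^{\mu_nz}
\]
with real exponents $\mu_1<\dots<\mu_n$ and nonzero real coefficients. Letting
$z\to+\infty$, Proposition~\ref{prop:ends}\,(i) gives $\mu_n=0$ and
$\gamma_n=1$. Letting $z\to-\infty$, part (ii) gives $\mu_1=-\tau(u)w_j=0$. So
$F^z_j(u)=1$ identically, and $f(u)=0$.

In particular $f(2p)=f(2p+1)=0$. By \eqref{eq:sep} and
Lemma~\ref{lem:kernel}, $y(2p)=y(0)$ and $y(2p+1)=y(1)$, so $y$ has period
$2p$. Then $\rho$ has period $2p$. Hence $u\mapsto f(u+2p)$ also solves
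\eqref{eq:f}, and must equal $f$.
\end{proof}

This proves \eqref{eq:per}.

\subsection{Constancy property}

Let
\[
S(z)=\sum_{u=0}^{2p-1}\sum_{j\in\bI}
L\biggl(\frac{e^{y^z_j(u)}}{1+e^{y^z_j(u)}}\biggr).
\]
For a real variable $x$, differentiating \eqref{eq:L} gives
\[
2\,dL\Bigl(\frac{e^x}{1+e^x}\Bigr)=a\,dx-x\,da,\qquad a=\log(1+e^x).
\]
The right side does not change if $a$ is replaced by $a-x=\log(1+e^{-x})$. So
we may use $\rho^z_j(u)$ for $a$ in every term of $S$.

On $2p$-periodic sequences, put
$\langle v,v'\rangle=\sum_{u=0}^{2p-1}\sum_jv_j(u)v'_j(u)$. Both $H$ and $K$
are symmetric for this product. By Proposition~\ref{prop:per}, applied to each
$y^z$, all our sequences are $2p$-periodic. Omit the superscript $z$ and write
a dot for $d/dz$. Then \eqref{eq:f} and \eqref{eq:sep} yield
\begin{align*}
2\dot S=\langle\rho,\dot y\rangle-\langle y,\dot\rho\rangle
&=\langle Hf,\dot c+K\dot f\rangle-\langle c+Kf,H\dot f\rangle\\
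&=\langle f,H\dot c\rangle-\langle Hc,\dot f\rangle
+\langle f,(HK-KH)\dot f\rangle=0 .
\end{align*}
Therefore $S$ is constant.

\subsection{Evaluation at $z=+\infty$}

By Proposition~\ref{prop:ends}\,(i), a term of $S(z)$ tends to $L(1)=\pi^2/6$
if $\ve(u)=+$, and to $L(0)=0$ otherwise. The sign $+$ occurs $2h$ times for
$0\le u<2p$, and $|\bI|=rr'$. Hence $S(0)=2hrr'\cdot\pi^2/6$, which is
\eqref{eq:DI1}. The sum has $2prr'$ terms, so \eqref{eq:DI2} follows from
$L(x)+L(1-x)=\pi^2/6$. Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
The variants for one parity class and for a half period
\cite[Theorem 2.8]{N1} follow as well. The proof of Lemma~\ref{lem:kernel}
gives $c(u+p)=\Omega c(u)$ for an orthogonal matrix $\Omega$ which commutes
with $M_\pm$ and fixes $w$. Its entries are integers, because $H$ has integer
coefficients. As $w$ is positive, $\Omega$ is a permutation matrix. We showed
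that $f(p)=f(p+1)=0$, so $y(u+p)=\Omega y(u)$ for $u=0,1$, and hence for all
$u$.

A bipartition of $\bI$ splits $\bI\times\mathbb Z$ into two parity classes,
which are coupled neither by \eqref{eq:y} nor by $H$. Thus the symmetry
$c(u+p)=\Omega c(u)$ preserves each class. Given a solution on one class, fill
the other class with its translate by $u\mapsto u+1$. The two classes then
contribute equally to \eqref{eq:DI1}. So one class contributes $hrr'$ over a
period, and $hrr'/2$ over $0\le u<p$. For \eqref{eq:DI2}, replace $h$ by $h'$
in these values.
\end{remark}

\begin{thebibliography}{IIKKN}

\bibitem[BR]{BR} V.~V. Bazhanov and N. Reshetikhin, \emph{Restricted
solid-on-solid models connected with simply laced algebras and conformal field
theory}, J. Phys. A \textbf{23} (1990), 1477--1492.

\bibitem[CHL]{CHL} P. Cao, M. Huang, and F. Li, \emph{A conjecture on
$C$-matrices of cluster algebras}, Nagoya Math. J. \textbf{238} (2020), 37--46.

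\bibitem[CGT]{CGT} R. Caracciolo, F. Gliozzi, and R. Tateo, \emph{A topological
invariant of RG flows in 2D integrable quantum field theories}, Int. J. Mod.
Phys. B \textbf{13} (1999), 2927--2932.

\bibitem[Cha]{C} F. Chapoton, \emph{Functional identities for the Rogers
dilogarithm associated to cluster Y-systems}, Bull. London Math. Soc.
\textbf{37} (2005), 755--760.

\bibitem[Chi]{Chin} A. Chin, \emph{Half-periodicity of Zamolodchikov periodic
cluster algebras}, arXiv:2602.15140.

\bibitem[FZ1]{FZ1} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I:
Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[FZ2]{FZ4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV:
Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[FS]{FS} E. Frenkel and A. Szenes, \emph{Thermodynamic Bethe ansatz and
dilogarithm identities I}, Math. Res. Lett. \textbf{2} (1995), 677--693.

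\bibitem[GP]{GP} P. Galashin and P. Pylyavskyy, \emph{The classification of
Zamolodchikov periodic quivers}, Amer. J. Math. \textbf{141} (2019), 447--484.

\bibitem[GT]{GT} F. Gliozzi and R. Tateo, \emph{ADE functional dilogarithm
identities and integrable models}, Phys. Lett. B \textbf{348} (1995), 84--88.

\bibitem[GHJ]{GHJ} F.~M. Goodman, P. de la Harpe, and V.~F.~R. Jones,
\emph{Coxeter graphs and towers of algebras}, MSRI Publications 14, Springer,
1989.

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, and M. Kontsevich,
\emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31}
(2018), 497--608.

\bibitem[Ho]{Ho} A.~N.~W. Hone, \emph{Singularity confinement for maps with the
Laurent property}, Phys. Lett. A \textbf{361} (2007), 341--345.

\bibitem[IIKKN]{IIKKN} R. Inoue, O. Iyama, B. Keller, A. Kuniba, and
T. Nakanishi, \emph{Periodicities of T-systems and Y-systems, dilogarithm
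identities, and cluster algebras I: Type $B_r$}, Publ. Res. Inst. Math. Sci.
\textbf{49} (2013), 1--42.

\bibitem[Ke]{Kel} B. Keller, \emph{The periodicity conjecture for pairs of
Dynkin diagrams}, Ann. of Math. \textbf{177} (2013), 111--170.

\bibitem[Ki]{Ki} A.~N. Kirillov, \emph{Identities for the Rogers dilogarithm
function connected with simple Lie algebras}, J. Soviet Math. \textbf{47}
(1989), 2450--2459.

\bibitem[LR]{LR} J.~C. Lagarias and E. Rains, \emph{Dynamics of a family of
piecewise-linear area-preserving plane maps I. Rational rotation numbers},
J. Difference Equ. Appl. \textbf{11} (2005), 1089--1108.

\bibitem[N1]{N1} T. Nakanishi, \emph{Dilogarithm identities for conformal field
theories and cluster algebras: simply laced case}, Nagoya Math. J.
\textbf{202} (2011), 23--43; arXiv:0909.5480.

\bibitem[N2]{N2} T. Nakanishi, \emph{Periodicities in cluster algebras and
dilogarithm identities}, in: Representations of algebras and related topics,
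Eur. Math. Soc., 2011, 407--443.

\bibitem[N3]{N3} T. Nakanishi, \emph{Cluster algebras and dilogarithm
identities}, arXiv:2407.06668.

\bibitem[RTV]{RTV} F. Ravanini, R. Tateo, and A. Valleriani, \emph{Dynkin
TBA's}, Int. J. Mod. Phys. A \textbf{8} (1993), 1707--1727.

\bibitem[Z]{Zam} Al.~B. Zamolodchikov, \emph{On the thermodynamic Bethe ansatz
equations for reflectionless ADE scattering theories}, Phys. Lett. B
\textbf{253} (1991), 391--394.

\end{thebibliography}

\end{document}
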